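\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\def\g{\mathfrak g}
\def\k{\mathfrak k}
\def\p{\mathfrak p}
\def\s{\mathfrak s}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A short proof of the splitting theorem\\ in semi-negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The splitting theorem of Conde and Larotonda for homogeneous
Banach-Finsler manifolds of semi-negative curvature, which extends
decompositions of Mostow and of Porta and Recht, is given a short proof. All
of its assertions are derived from one linear estimate: the norm of a Jacobi
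field that starts tangent to the submanifold, with normal derivative, never
decreases. The argument is then shown to apply to Cartan-Hadamard manifolds
that are not homogeneous.
\end{abstract}

\setlength{\parindent}{0cm}
\setlength{\parskip}{4pt}

\section{Introduction}

In 1955 Mostow \cite{mostow} refined the polar decomposition of a semisimple
Lie group. If $\g=\k\oplus\p$ is a Cartan decomposition and $\s\subset\p$ is a
Lie triple system, each element of the group factors uniquely as
$$
g=e^se^vk,\qquad s\in\s,\quad v\in\s^\perp,\quad k\in K.
$$
Geometrically, the geodesics normal to a totally geodesic submanifold of $G/K$
fill the space without meeting each other; this is the point of view of Hermann
\cite{hermann}. Versions for Hilbert-Schmidt operators are due to Larotonda
\cite{larro} and Tumpach \cite{tumpach}. For symmetric cones with an involution,
Koufany and Lim \cite{kl} express the factors through geometric means.

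In a $C^*$-algebra there is no orthogonal complement, and Porta and Recht
\cite{pr} obtained the factorization with the kernel of a conditional
expectation in its place. Conde and Larotonda \cite[Th.~4.33]{cl} extended this
to simply connected Banach-Finsler symmetric spaces of semi-negative curvature
in the sense of Neeb \cite{neeb}, with a norm-one projection $p$ as the
substitute for orthogonality. They named the result the CPR splitting, after
Corach, Porta and Recht. It also asserts that normal geodesics move apart, that
dilations along them are expansive, and that the projection onto the
submanifold is a contraction.

As far as we know, theirs is the only proof in this generality, and later work
such as \cite{miglioli} quotes it. It rests on a study of exponential and
locally convex sets and on the convexity of the geodesic distance. From these
it constructs a thin tube around the submanifold, doubles the tube repeatedly
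by an induction involving dissipative operators, and shows that the union of
the tubes is closed \cite[4.27--4.33]{cl}.

Can these stages be avoided? We show that they can. The differential of
$(s,v)\mapsto e^se^{tv}K$, on a fixed vector, has the form
$$
J(t)=\cosh(t\ad v)\,a+\frac{\sinh(t\ad v)}{\ad v}\,u,
\qquad pa=a,\quad pu=0.
$$
Semi-negative curvature makes $\|J\|$ convex, and $\|p\|\le 1$ makes its initial
slope nonnegative. Hence $\|J\|$ is nondecreasing. This one fact shows that the
differential is invertible, that geodesics can be lifted, and that the three
metric assertions hold. Apart from calculus in Banach spaces and Banach-Lie
groups, the only result quoted is Neeb's Cartan-Hadamard theorem.

The ingredients have precedents. Excluding focal points and then lifting curves
is the classical Riemannian scheme, as in \cite{hermann}. For positive elements
of a $C^*$-algebra, convexity of the norm of Jacobi fields was proved by Corach,
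Porta and Recht \cite[Th.~1]{cpr}, and convexity of the distance in Neeb's
setting is due to Lawson and Lim \cite{ll}. In \cite{cl}, the projection $p$
controls the initial slope of a distance function (Lemma 4.27), and the
differential above is computed for $t=2^k$ (proof of Theorem 4.31). The
simplification comes from writing that differential as a single Jacobi field
and applying the slope argument to the field itself, before anything is known
about distances or about the submanifold.

Section \ref{background} fixes the hypotheses and proves a standard inversion
lemma. Section \ref{splitting} proves the splitting theorem and the
factorization of the group. Section \ref{general}, which is not needed for that
proof, removes homogeneity, as proposed in \cite[Problem 4.34]{cl}. The Appendix
recovers the operator case. Statements of \cite{cl} are numbered as in its arXiv
version.

\section{Background}\label{background}

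We write $f_*$ for the differential of a map $f$. A bounded operator $A$ is
\textit{expansive} if $\|Aw\|\ge\|w\|$ for all $w$.

\subsection{Homogeneous spaces}

Let $G$ be a connected Banach-Lie group with an involutive automorphism
$\sigma$, and let $K$ be the subgroup fixed by $\sigma$. The Lie algebra splits
as $\g=\k\oplus\p$ into the $+1$ and $-1$ eigenspaces of $\sigma_{*1}$. For
$v\in\p$, the operator $\ad v$ maps $\k$ into $\p$ and $\p$ into $\k$. Let
$q:G\to M=G/K$ be the quotient map, $o=q(1)$, and $\mu_g$ the action of $g$ on
$M$. We identify $T_oM$ with $\p$.

Fix an $Ad_K$-invariant norm defining the topology of $\p$, and give $M$ the
Finsler norm for which every $(\mu_g)_{*o}$ is an isometry. The distance $d$ is
the infimum of the lengths of piecewise $C^1$ curves. The geodesics are the
curves $t\mapsto q(ge^{tv})$ with $v\in\p$, and their speed is $\|v\|$.

If $g$ is a curve in $G$, the velocity of $q(g)$ is $(\mu_g)_{*o}$ applied to
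the $\p$-component of $g^{-1}\dot g$. For a curve $x$ in $\g$,
\begin{equation}\label{dexp}
g=e^x\quad\Longrightarrow\quad g^{-1}\dot g=\frac{1-e^{-\ad x}}{\ad x}\,\dot x .
\end{equation}
Put $F(z)=z^{-1}\sinh z=1+z^2/6+\cdots$. By (\ref{dexp}), the differential of
$\exp_o(v)=q(e^v)$ at $v\in\p$ is $(\mu_{e^v})_{*o}F(\ad v)$. Accordingly, $M$
has \textit{semi-negative curvature} when $F(\ad v)$ is invertible on $\p$ and
\begin{equation}\label{snc}
\|F(\ad v)w\|\ge\|w\|\qquad\mbox{for all }v,w\in\p .
\end{equation}

\begin{teo}[Neeb {\cite[Th.~1.10]{neeb}}]\label{CH}
Let $M$ be a connected, simply connected Banach-Finsler manifold with spray, of
semi-negative curvature. Then $M$ is complete if and only if it is geodesically
complete, and in that case every $\exp_x:T_xM\to M$ is a diffeomorphism.
\end{teo}

Until the end of Section \ref{splitting}, $M=G/K$ is simply connected and has
semi-negative curvature. We denote by $\log:M\to\p$ the inverse of the
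diffeomorphism $v\mapsto q(e^v)$.

\subsection{Expansive reductive submanifolds}

\begin{defi}
Let $p$ be a bounded idempotent on $\p$, with range $\s$ and kernel $\s'$. The
set $C=q(e^{\s})$ is an \textit{expansive reductive submanifold} if
$\|p\|\le1$ and
\begin{equation}\label{red}
[\s,[\s,\s]]\subset\s,\qquad [\s,[\s,\s']]\subset\s' .
\end{equation}
\end{defi}

These are the hypotheses of \cite[Def.~4.19 and 4.25]{cl}, where the second
inclusion is written $\ad^2_{\s}(\s')\subset\s'$. We use that inclusion only
through $[[\s,\s],\s']\subset\s'$, which follows from it by the Jacobi identity
and is the form that reductivity takes in \cite[Prop.~4.20(6)]{cl}. Nothing else
is assumed about $C$.

Each $x\in C$ equals $q(e^s)$ for exactly one $s\in\s$, and for $v\in\s'$ we
write $\exp_x(v)=q(e^se^v)$. Define
$$
E_t:\s\times\s'\to M,\qquad E_t(s,v)=q(e^se^{tv}),\qquad E=E_1 .
$$

\subsection{Global inverses}

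The following criterion goes back to Hadamard; see Plastock \cite{plastock}.

\begin{lem}\label{inverse}
Let $X$ be a connected Banach manifold, $Z$ a Banach space, and $\Psi:X\to Z$ a
smooth local diffeomorphism with $\Psi(x_0)=0$ for some $x_0$. Suppose that
whenever $z\in Z$, $\tau_0<\infty$ and a smooth curve $\beta:[0,\tau_0)\to X$
satisfies $\Psi(\beta(\tau))=\tau z$, the curve $\beta$ has a limit at $\tau_0$.
Then $\Psi$ is a diffeomorphism.
\end{lem}
\begin{proof}
Let $\beta_z$ be the maximal solution of $\dot\beta=(\Psi_{*\beta})^{-1}z$,
$\beta(0)=x_0$. Then $\Psi(\beta_z(\tau))=\tau z$, so by hypothesis $\beta_z$ is
defined for all $\tau\ge0$. The map $\Theta(z)=\beta_z(1)$ is smooth, by smooth
dependence on parameters, and $\Psi\Theta=id$. The set of fixed points of
$\Theta\Psi$ is closed and contains $x_0$. It is open because
$\Psi\Theta\Psi=\Psi$ and $\Psi$ is locally injective. Hence $\Theta\Psi=id$.
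\end{proof}

\section{Splitting theorems}\label{splitting}

\subsection{Normal Jacobi fields}

\begin{lem}\label{jacobi}
Let $v\in\p$, $a\in\s$, $u\in\s'$, and
$$
J(t)=\cosh(t\ad v)\,a+tF(t\ad v)\,u .
$$
Then $\phi(t)=\|J(t)\|$ is nondecreasing on $[0,+\infty)$.
\end{lem}
\begin{proof}
Since $J''=(\ad v)^2J$, for fixed $t$ and $h\to0$ Taylor's formula gives
$$
J(t+h)+J(t-h)=2J(t)+h^2(\ad v)^2J(t)+o(h^2)
=2F(\sqrt3\,h\ad v)J(t)+o(h^2).
$$
By (\ref{snc}) and the triangle inequality,
\begin{equation}\label{schwarz}
\phi(t+h)+\phi(t-h)-2\phi(t)\ge -o(h^2).
\end{equation}
This is Schwarz's criterion for the convexity of a continuous function. Indeed,
for $\varepsilon>0$ and any affine $\ell$, (\ref{schwarz}) prevents
$\phi(t)+\varepsilon t^2-\ell(t)$ from having a local maximum. So
$\phi(t)+\varepsilon t^2$ lies below its chords, and we let $\varepsilon\to0$.

Now $J(t)=a+tu+O(t^2)$ and $pu=0$, hence
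$$
\phi(t)\ge\|pJ(t)\|\ge\|a\|-O(t^2)=\phi(0)-O(t^2).
$$
Thus $\phi'(0^+)\ge0$, and a convex function with this property is
nondecreasing on $[0,+\infty)$.
\end{proof}

\begin{lem}\label{mono}
Let $\xi=(\dot s,\dot v)$ be a tangent vector to $\s\times\s'$ at $(s,v)$. Then
$t\mapsto\|(E_t)_*\xi\|$ is nondecreasing on $[0,+\infty)$, and
\begin{equation}\label{base}
\|\dot s\|\le\|E_*\xi\| .
\end{equation}
\end{lem}
\begin{proof}
Separating even and odd powers of $\ad s$, write
$$
\frac{1-e^{-\ad s}}{\ad s}\,\dot s=a+b,\qquad a=F(\ad s)\dot s,\qquad
b=\Big[s,\frac{1-\cosh\ad s}{(\ad s)^2}\,\dot s\Big].
$$
By (\ref{red}), $a\in\s$ and $b\in[\s,\s]\subset\k$, so that
$u=\dot v+[b,v]$ belongs to $\s'$. Differentiating $g=e^se^{tv}$ in the
direction $\xi$, with $t$ fixed, we get from (\ref{dexp})
$$
g^{-1}\dot g=e^{-t\ad v}(a+b)+\frac{1-e^{-t\ad v}}{\ad v}\,\dot v .
$$
The $\p$-component of this vector is
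\begin{equation}\label{diff}
\cosh(t\ad v)a-\sinh(t\ad v)b+tF(t\ad v)\dot v
=\cosh(t\ad v)a+tF(t\ad v)u=J(t).
\end{equation}
Hence $\|(E_t)_*\xi\|=\|J(t)\|$, and Lemma \ref{jacobi} applies. Finally,
$\|\dot s\|\le\|a\|=\|J(0)\|\le\|J(1)\|$ by (\ref{snc}).
\end{proof}

\subsection{The CPR splitting}

\begin{prop}\label{diffeo}
The map $E:\s\times\s'\to M$ is a diffeomorphism.
\end{prop}
\begin{proof}
Give $\s\times\s'$ the sum norm, and let $A=A_{s,v}:\s\times\s'\to\p$ be the
operator $\xi\mapsto J(1)$ of (\ref{diff}), so that
$E_*=(\mu_{e^se^v})_{*o}A$ at $(s,v)$. It depends norm-continuously on $(s,v)$.
By (\ref{base}), $\|\dot s\|\le\|A\xi\|$. Since $A(0,\dot v)=F(\ad v)\dot v$,
(\ref{snc}) gives
$\|\dot v\|\le\|A\xi-A(\dot s,0)\|\le(1+\|A\|)\|A\xi\|$. Therefore
\begin{equation}\label{below}
\|\xi\|\le(2+\|A\|)\,\|A\xi\| .
\end{equation}
The set of $(s,v)$ at which $A$ is invertible is open, and it contains $(0,0)$,
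where $A\xi=\dot s+\dot v$. It is closed by (\ref{below}), because a norm limit
of invertible operators with uniformly bounded inverses is invertible. So it is
all of $\s\times\s'$, and $E$ is a local diffeomorphism.

We apply Lemma \ref{inverse} to $\Psi=\log\circ E$. Suppose that
$E(s_\tau,v_\tau)=q(e^{\tau z})$ for $0\le\tau<\tau_0$. The right-hand side has
speed $\|z\|$, so $\|\dot s_\tau\|\le\|z\|$ by (\ref{base}). Thus $s_\tau$
converges in $\s$ as $\tau\to\tau_0$. Then
$v_\tau=\log q(e^{-s_\tau}e^{\tau z})$ converges as well, and its limit lies in
the closed subspace $\s'$.
\end{proof}

In particular $C=E(\s\times\{0\})$ is a closed embedded submanifold. For
$\lambda\ge0$ let $h_\lambda=E_\lambda\circ E^{-1}:M\to M$, that is,
$h_\lambda(\exp_x(v))=\exp_x(\lambda v)$. For $\varepsilon>0$ let
$NC^\varepsilon$ be the open set of points $\exp_x(v)$ with $x\in C$, $v\in\s'$
and $\|v\|<\varepsilon$.

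\begin{teo}[CPR splitting, {\cite[Th.~4.33]{cl}}]\label{main}
Let $M=G/K$ be simply connected, of semi-negative curvature, and let
$C=q(e^{\s})$ be an expansive reductive submanifold.
\begin{enumerate}
\item $M=\{\exp_x(v):x\in C,\ v\in\s'\}$. For each $w\in\p$ there are unique
$s\in\s$ and $s'\in\s'$ with $q(e^w)=q(e^se^{s'})$, and they depend smoothly on
$w$.
\item For $x,y\in C$ and $v,w\in\s'$, the function
$f(t)=d(\exp_x(tv),\exp_y(tw))$ is nondecreasing on $[0,+\infty)$.
\item For every real $\lambda\ge1$, $h_\lambda$ is a diffeomorphism of $M$ with
expansive differential. In particular, for $k\in\mathbb N_0$, the map
$\eta_k(\exp_x(v))=\exp_x(2^kv)$ is a diffeomorphism of $NC^\varepsilon$ onto
$NC^{2^k\varepsilon}$ with expansive differential.
\item The projection $\pi:M\to C$, $\pi(\exp_x(v))=x$, is a contraction for the
geodesic distance.
\end{enumerate}
\end{teo}
\begin{proof}
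Item 1 is Proposition \ref{diffeo}. Let $0\le\lambda\le1$. By Lemma \ref{mono},
$$
\|(h_\lambda)_*E_*\xi\|=\|(E_\lambda)_*\xi\|\le\|E_*\xi\| .
$$
Since $E_*$ is onto, $(h_\lambda)_*$ is a contraction at every point. So
$h_\lambda$ does not increase lengths of curves, and hence does not increase
distances. This gives $f(\lambda t)\le f(t)$, which is item 2. Item 4 is the
case $\lambda=0$. For $\lambda\ge1$ the map $h_\lambda$ is the inverse of
$h_{1/\lambda}$, and item 3 follows.
\end{proof}

\begin{rem}
The word ``increasing'' in \cite{cl} has the weak meaning of item 2, since $f$
is constant when $v=w=0$.
\end{rem}

\subsection{Banach-Lie groups}

\begin{coro}\label{group}
Under the same hypotheses, $(s,v,k)\mapsto e^se^vk$ is a diffeomorphism of
$\s\times\s'\times K$ onto $G$. Thus $G\simeq C\times\s'\times K$.
\end{coro}
\begin{proof}
The inverse sends $g$ to $(s,v)=E^{-1}(q(g))$ and $k=e^{-v}e^{-s}g$. It is
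smooth because $K$ is an embedded Lie subgroup of $G$.
\end{proof}

\section{General Cartan-Hadamard manifolds}\label{general}

Now let $M$ be any complete, connected, simply connected Banach-Finsler manifold
with a smooth spray and semi-negative curvature. Thus parallel translation along
geodesics is isometric, and every $(\exp_x)_{*v}$ is invertible and expansive.
Let $\nabla$ be the covariant derivative of the spray. We use two standard facts
\cite[Ch.~IX]{lang}. First, a variation $\exp(tv_\tau)$, with
$v_\tau\in T_{y_\tau}M$, has as its variation field the Jacobi field with
initial value $\dot y_0$ and initial covariant derivative
$\nabla_\tau v|_{\tau=0}$. Second, after parallel translation to $T_{y_0}M$, the
Jacobi fields along $\exp(tv_0)$ are the solutions of an equation $J''=T(t)J$,
where $T$ is a smooth curve of bounded operators.

\begin{teo}\label{nonhom}
Let $C\subset M$ be a closed connected submanifold, and let $N$ be a smooth
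subbundle with $TM|_C=TC\oplus N$. Assume that
\begin{enumerate}
\item[(a)] $\|a\|\le\|a+u\|$ for all $y\in C$, $a\in T_yC$ and $u\in N_y$;
\item[(b)] the covariant derivative of a section of $N$ along a curve in $C$
lies in $N$.
\end{enumerate}
Then $\exp:N\to M$ is a diffeomorphism, and items 2--4 of Theorem \ref{main}
hold with normal vectors taken in $N$.
\end{teo}
\begin{proof}
Represent $\xi\in T_vN$, where $v\in N_y$, by a curve $v_\tau\in N_{y_\tau}$.
By (b), the map $\xi\mapsto(a,u)=(\dot y_0,\nabla_\tau v|_{\tau=0})$ is an
isomorphism onto $T_yC\times N_y$. Put $\alpha(t)=\exp(tv)$. The differential of
$E_t(v)=\exp(tv)$ sends $\xi$ to the parallel translate along $\alpha$ of
$J(t)$, where $J''=TJ$, $J(0)=a$ and $J'(0)=u$.

Fix $t$, and let $Y''=TY$ with $Y(t)=0$ and $Y'(t)=w$. Up to parallel
translations, $Y(t+h)=h(\exp_{\alpha(t)})_{*h\dot\alpha(t)}w$, so
$\|Y(t+h)\|\ge h\|w\|$ for $h>0$. On the other hand
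$Y(t+h)=hw+\frac16h^3T(t)w+o(h^3)$. Dividing by $h$ and then replacing $h$ by
$\sqrt3\,h$, we obtain
$$
\|2w+h^2T(t)w\|\ge2\|w\|-o(h^2).
$$
With $w=J(t)$ this yields (\ref{schwarz}) for $\phi=\|J\|$. By (a),
$\phi(t)\ge\|a\|-O(t^2)$. As in Lemma \ref{jacobi}, $\|(E_t)_*\xi\|$ is
nondecreasing for $t\ge0$. In particular $\|a\|\le\|(E_1)_*\xi\|$.

For $0\le r\le1$, let $A_r:T_yC\times N_y\to T_yM$ be the differential of
$\exp|_N$ at $rv$, read through these identifications. It sends the initial data
of $J''(t)=r^2T(rt)J(t)$ to $J(1)$, so it is norm-continuous in $r$, and
$A_0(a,u)=a+u$. We have $\|a\|\le\|A_r(a,u)\|$ by the previous paragraph, and
$\|u\|\le\|A_r(0,u)\|$ by semi-negative curvature. Hence $A_r$ satisfies
(\ref{below}), and it is invertible for all $r$ by the same connectedness
argument. So $\exp|_N$ is a local diffeomorphism.

Fix $o\in C$, and suppose that $v_\tau\in N_{y_\tau}$ satisfies
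$\exp(v_\tau)=\exp_o(\tau z)$ for $0\le\tau<\tau_0$. Then
$\|\dot y_\tau\|\le\|z\|$, so $y_\tau$ converges to a point of $C$. By Theorem
\ref{CH}, the map $TM\to M\times M$, $(y,v)\mapsto(y,\exp_y(v))$, is a bijective
local diffeomorphism. Hence $v_\tau$ converges in $TM$, and its limit lies in
the closed submanifold $N$. Lemma \ref{inverse}, applied to
$\exp_o^{-1}\circ\exp|_N$, shows that $\exp|_N$ is a diffeomorphism. The proof
of Theorem \ref{main} now applies unchanged.
\end{proof}

\begin{rem}
In the homogeneous case one takes $N=(\mu_{e^s})_{*o}\s'$ at $q(e^s)$. Condition
(a) is then $\|p\|\le1$, and (b) is the statement that $u=\dot v+[b,v]$ lies in
$\s'$ in Lemma \ref{mono}.
\end{rem}

\section{Appendix: conditional expectations}

Let ${\cal B}\subset{\cal A}$ be a unital inclusion of $C^*$-algebras with a
conditional expectation ${\cal E}:{\cal A}\to{\cal B}$. Take for $G$ the
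identity component of the invertible group of ${\cal A}$, with
$\sigma(g)=(g^*)^{-1}$. Then $\p$ is the self-adjoint part of ${\cal A}$, and
$q(g)\mapsto gg^*$ identifies $M$ with the cone of positive invertible elements.
This cone is convex, hence simply connected, and it has semi-negative curvature
\cite[Section 6]{neeb}. The projection $p={\cal E}|_{\p}$ has norm one, and
(\ref{red}) holds because ${\cal E}$ is a ${\cal B}$-bimodule map. By Theorem
\ref{main}, every positive invertible element of ${\cal A}$ can be written
uniquely as
$$
e^se^{2v}e^s,\qquad s=s^*\in{\cal B},\quad v=v^*\in\ker{\cal E},
$$
with $s$ and $v$ depending smoothly on it. This is the decomposition of Porta
and Recht \cite{pr}.

\end{document}
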